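\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\sw}{spider's web}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Growth and fast escaping spiders' webs]{A necessary and sufficient growth condition for a fast escaping spider's web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rippon and Stallard proved that the fast escaping set of a transcendental entire function is a spider's web if a certain series formed from its maximum modulus converges. We determine exactly which rates of growth force this structure. For an arbitrary transcendental entire function $f$, we give a condition on $M(r,f)$ that holds if and only if the fast escaping set is a spider's web for every entire function whose maximum modulus agrees with that of $f$ up to a bounded change of scale in $r$. As consequences we obtain a weaker series condition and an exact threshold among functions of order $1/2$, minimal type. We also construct a function $g$ such that the fast escaping set of $-g$ is a spider's web while that of $g$ is not, so no criterion of this kind exists for individual functions.
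\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a {\tef} with iterates $f^n$, and write
\[
M(r)=M(r,f)=\max_{|z|=r}|f(z)| \quad\mbox{and}\quad m(r,f)=\min_{|z|=r}|f(z)|.
\]
We refer to~\cite{BR} for the basic theory of the Fatou set and the Julia set of $f$, and for a survey of the {\it escaping set} $I(f)=\{z:f^n(z)\to\infty\}$.

Call $R>0$ {\it admissible} for $f$ if $M(r)>r$ for all $r\ge R$, and let $M^n$ be the $n$th iterate of $r\mapsto M(r)$. The {\it fast escaping set}, which originates in~\cite{BH}, is $A(f)=\bigcup_{j\ge0}f^{-j}(A_R(f))$, where $R$ is admissible and
\[
A_R(f)=\{z:|f^n(z)|\ge M^n(R), \mbox{ for } n\in\N\}.
\]
A {\it spider's web} is a connected set that contains the boundaries of an increasing sequence of bounded simply connected domains with union $\C$. Rippon and Stallard~\cite{RSfast} showed that when $A_R(f)$ is a {\sw}, the same is true of $A(f)$ and $I(f)$, and every Fatou component of $f$ is bounded. Such a function therefore has the property conjectured by Baker~\cite{Ba} for functions of growth at most order $1/2$, minimal type. It also has the property, conjectured by Eremenko~\cite{E} but false in general~\cite{MRW}, that $I(f)$ has no bounded components.

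Two kinds of hypothesis on $M(r)$ are known to make $A_R(f)$ a {\sw}. One is that the order of $f$ is less than $1/2$ and the growth of $f$ is regular in a suitable sense; see~\cite{AH}, \cite{RSsmall}, \cite[Section~8]{RSfast} and~\cite{RSreg}. The other is that the growth is small. Here Rippon and Stallard~\cite[Theorem~1.1]{RSsharp} proved that it is enough to have
\begin{equation}\label{RS}
\sum_{n}\eps_n<\infty,\quad\mbox{where } R_n=M^n(R) \mbox{ and } \eps_n=\max_{R_n\le r\le R_{n+1}}\frac{\log\log M(r)}{\log r},
\end{equation}
and they showed by examples that no divergent series can be allowed as a bound. Condition~\eqref{RS} implies that $f$ has order zero, however, and it is far from necessary.

In this paper we find the exact condition. We say that an entire function $g$ has the {\it same growth} as $f$ if, for some $C\ge1$ and $r_0>0$,
\begin{equation}\label{same}
M(r/C,f)\le M(r,g)\le M(Cr,f),\quad\mbox{for } r\ge r_0.
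\end{equation}
This is an equivalence relation. Let
\[
\nu(r)=\nu(r,f)=\frac{d\log M(r)}{d\log r},
\]
the derivative being taken from the right. By the three circles theorem, $\nu$ is positive, non-decreasing and right-continuous, and $\nu(r)\to\infty$ because $f$ is transcendental. For $K>1$, we call an interval $[a,b]$, where $0<a\le b$, {\it $K$-steep} if
\[
\frac{\nu(s)}{s^{1/2}}\le K\,\frac{\nu(t)}{t^{1/2}},\quad\mbox{for } a\le s\le t\le b.
\]
Fix an admissible $R$ and, for $r\ge R$, put
\[
\sigma_K(r)=\min\{a\in[R,r]:[a,r]\mbox{ is $K$-steep}\}\quad\mbox{and}\quad M_K(r)=M(\sigma_K(r)).
\]
The minimum exists since $\nu$ is right-continuous, and $M_K$ maps $[R,\infty)$ into itself. Our condition is that the iterates of $M_K$ keep pace with those of $M$:
\begin{equation}
\mbox{there exists } r\ge R \mbox{ such that } M_K^n(r)\ge M^n(R),\mbox{ for } n\in\N.\tag{$W_K$}
\end{equation}
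It depends only on the maximum modulus of $f$. The main result is as follows.

\begin{theorem}\label{main}
Let $f$ be a {\tef} and let $R$ be admissible for $f$. The following are equivalent:
\begin{itemize}
\item[(a)] $f$ satisfies $(W_K)$ for every $K>1$;
\item[(b)] $A_{R'}(g)$ is a {\sw} whenever $g$ has the same growth as $f$ and $R'$ is admissible for $g$;
\item[(c)] $A(g)$ is a {\sw} whenever $g$ has the same growth as $f$.
\end{itemize}
\end{theorem}

Nothing is assumed here about the order of $f$ or the regularity of its growth. We have already noted that (b) implies (c), so Theorem~\ref{main} follows from the next two results, which are more precise.

\begin{theorem}\label{suff}
Let $C\ge1$ and let $f$ be a {\tef} that satisfies $(W_K)$ for some $K\ge4eC\log(4C)$. If $g$ is an entire function satisfying~\eqref{same} and $R'$ is admissible for $g$, then $A_{R'}(g)$ is a {\sw}. In particular, $(W_{16})$ implies that $A_R(f)$ is a {\sw}.
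\end{theorem}

\begin{theorem}\label{nec}
Let $K>1$ and let $f$ be a {\tef} that does not satisfy $(W_K)$. Then there is a {\tef} $g$ such that $A(g)\cap[0,\infty)=\emptyset$ and
\begin{equation}\label{below}
M(r/C,f)\le M(r,g)\le M(r,f),\quad\mbox{for large } r,
\end{equation}
where $C$ depends only on $K$. In particular, $A(g)$ is not a {\sw}.
\end{theorem}

{\it Remark.} Suppose that some upper bound on the maximum modulus, for large $r$, forces the fast escaping set to be a {\sw}. By~\eqref{below}, every {\tef} obeying that bound satisfies $(W_K)$ for all $K$. So every sufficient condition of this type is a special case of Theorem~\ref{suff}.

The proof of Theorem~\ref{suff} follows~\cite{RSsharp} in combining an inequality of Beurling with a minimum modulus criterion from~\cite{RSfast}. The form of $(W_K)$ is modelled on the weak regularity of~\cite{RSreg}. Steep intervals are related to a condition of Nicks, Rippon and Stallard~\cite{NRS}, who compared the values of $r^{-1/2}\log M(r)$ at two radii to show that the iterates of the minimum modulus tend to~$\infty$. The main new ingredient is the construction behind Theorem~\ref{nec}. Functions that are small on given intervals were constructed in~\cite{RSsharp} as infinite products, and in~\cite{NRS} and~\cite{RSKj} by a method of Kjellberg. Here we must also match an arbitrary maximum modulus, and we do so using infinite compositions of Chebyshev polynomials.

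One might hope for a condition on $M(r,f)$ that is necessary and sufficient for $A_R(f)$ itself to be a {\sw}. There is none, even if we allow the condition to involve all the values of $|f|$.

\begin{theorem}\label{pm}
There is a {\tef} $g$ such that $A_R(-g)$ is a {\sw}, for every admissible $R$, but each point of $[0,\infty)$ has a bounded orbit under $g$. In particular, none of $A_R(g)$, $A(g)$ and $I(g)$ is a {\sw}.
\end{theorem}

We end with two cases in which $(W_K)$ can be tested explicitly. The first weakens the series condition~\eqref{RS}.

\begin{corollary}\label{series}
Let $f$ be a {\tef} of order less than $1/2$, let $R>e$ be admissible, let $R_n$ and $\eps_n$ be as in~\eqref{RS}, and put
\[
\lambda_n=\inf_{R_n\le r\le R_{n+1}}\frac{\nu(r)\log r}{\log M(r)}.
\]
If
\[
\sum_{n\ge1}\frac{\eps_n}{\lambda_0\lambda_1\cdots\lambda_{n-1}}<\infty,
\]
then $(W_K)$ holds for every $K>1$, so $A_R(f)$ is a {\sw}.
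\end{corollary}

We always have $\lambda_n\ge1$ for large $n$, because $M(r^c)\ge M(r)^c$ for large $r$ and all $c>1$; see~\cite[Lemma~2.2]{RSsmall}. Thus Corollary~\ref{series} contains~\cite[Theorem~1.1]{RSsharp}. It also covers all functions of order less than $1/2$ that satisfy the regularity condition of Anderson and Hinkkanen~\cite{AH}, which is that $\liminf\lambda_n>1$.

The second case lies at the limit of the range considered by Baker, where neither of the earlier kinds of hypothesis applies. Define a continuous increasing function $\log^*$ by
\[
\log^*r=r,\mbox{ for } 0\le r\le1,\quad\mbox{and}\quad \log^*r=1+\log^*(\log r),\mbox{ for } r>1.
\]

\begin{corollary}\label{half}
For $p>0$, let $\F_p$ be the class of entire functions for which $\log M(r)$ lies between two positive constant multiples of
\[
r^{1/2}\exp\left(-(\log^*r)^p\right),
\]
for large $r$. If $p>2$, then $A_R(f)$ is a {\sw} for every $f\in\F_p$ and every admissible $R$. If $p\le2$, then there exists $g\in\F_p$ such that $A(g)$ is not a {\sw}.
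\end{corollary}

Sections~2, 3 and~4 contain the proofs of Theorems~\ref{suff}, \ref{nec} and~\ref{pm}, respectively. The two corollaries are proved in Section~5.

\section{Proof of Theorem~\ref{suff}}

We first show that the minimum modulus can stay small only on steep intervals. This refines the local $\cos\pi\rho$ theorem in~\cite[Theorem~2.1]{RSsharp}. Steepness always refers to $f$.

\begin{theorem}\label{local}
Let $f$ and $g$ be {\tef}s satisfying~\eqref{same} and let $K\ge4eC\log(4C)$. If $r_0\le a<b$ and
\[
m(t,g)\le M(a,f),\quad\mbox{for } a<t<b,
\]
then $[a,b]$ is $K$-steep.
\end{theorem}

\begin{proof}
We need a special case of an inequality of Beurling~\cite[page~96]{Be}, quoted in~\cite[Section~2]{RSsharp}: if $0<r_1<r_2$, $0<\mu<M(r_1,g)$ and $m(t,g)\le\mu$ for $r_1<t<r_2$, then
\begin{equation}\label{Beur}
\log\frac{M(r_2,g)}{\mu}\ge\frac12\left(\frac{r_2}{r_1}\right)^{1/2}\log\frac{M(r_1,g)}{\mu}.
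\end{equation}
Put $\mu=M(a,f)$ and
\[
u(t)=\log\frac{M(t,f)}{\mu}=\int_a^t\nu(x)\,\frac{dx}{x},\quad\mbox{for } t\ge a.
\]
Then
\begin{equation}\label{u}
u(y)\ge\frac1{2C}\left(\frac yx\right)^{1/2}u(x),\quad\mbox{for } a\le x\le y\le b.
\end{equation}
Indeed, this is clear if $x=a$ or $y\le C^2x$. Otherwise it follows from~\eqref{same} and~\eqref{Beur}, with $r_1=Cx$ and $r_2=y/C$.

Let $a\le s\le t\le b$ and put $t'=t/(16C^2)$. If $t'\ge a$, then $u(t)\ge2u(t')$ by~\eqref{u}, so $u(t)\le2(u(t)-u(t'))$ and hence
\begin{equation}\label{u2}
u(t)\le2\nu(t)\log(16C^2)=4\nu(t)\log(4C).
\end{equation}
If $t'<a$, then~\eqref{u2} is immediate from the definition of $u$.

Suppose that $t\ge e^2s$. Since $u(e^2s)\ge2\nu(s)$, we obtain from~\eqref{u} and~\eqref{u2} that
\[
\frac1{eC}\left(\frac ts\right)^{1/2}\nu(s)\le u(t)\le4\nu(t)\log(4C).
\]
Thus $(t/s)^{1/2}\nu(s)\le K\nu(t)$. This also holds if $t<e^2s$, because $\nu(s)\le\nu(t)$ and $K>e$.
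\end{proof}

The link with spiders' webs is provided by the following criterion.

\begin{lemma}[{\cite[Corollary~8.2]{RSfast}}]\label{crit}
Let $g$ be a {\tef} and let $R'$ be admissible for $g$. Suppose that there are numbers $\rho_n$ with
\[
\rho_n>M^n(R',g)\quad\mbox{and}\quad m(\rho_n,g)\ge\rho_{n+1},\quad\mbox{for } n\ge0.
\]
Then $A_{R'}(g)$ is a {\sw}.
\end{lemma}

We also need to compare the iterated maximum moduli of $f$ and $g$. A similar argument appears in~\cite[Section~2]{RSfast}.

\begin{lemma}\label{comp}
Let $f$ and $g$ be {\tef}s with the same growth, and let $R$ and $R'$ be admissible for $f$ and $g$, respectively. Then there exists $\ell\in\N$ such that
\[
M^{n+\ell}(R,f)>M^n(R',g),\quad\mbox{for } n\ge0.
\]
\end{lemma}

\begin{proof}
Since $\nu(r)\to\infty$, we have $M(2r,f)/M(r,f)\to\infty$. So there exists $x_0\ge R'$ such that
\[
2CM(x,g)\le2CM(Cx,f)\le M(2Cx,f),\quad\mbox{for } x\ge x_0.
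\]
By induction, $2CM^n(x_0,g)\le M^n(2Cx_0,f)$ for $n\ge0$. Now choose $\ell$ with $M^\ell(R,f)\ge2Cx_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
Take $r$ as in $(W_K)$ and put $b_n=M_K^n(r)$. Since $M(\sigma_K(b_n))=b_{n+1}\to\infty$, we can choose $N\ge\ell$, where $\ell$ is given by Lemma~\ref{comp}, such that $\sigma_K(b_n)>\max\{R,r_0\}$ for $n\ge N$.

Let $\rho_n$ be a point of $[0,b_{n+N}]$ at which the continuous function $m(\cdot,g)$ attains its maximum over this interval. If $\max\{R,r_0\}\le a<\sigma_K(b_{n+N})$, then $[a,b_{n+N}]$ is not $K$-steep, so $m(\rho_n,g)>M(a,f)$ by Theorem~\ref{local}. Letting $a$ increase to $\sigma_K(b_{n+N})$ gives
\[
m(\rho_n,g)\ge b_{n+N+1}\ge\rho_{n+1},\quad\mbox{for } n\ge0.
\]
Moreover,
\[
M(\rho_n,g)\ge b_{n+N+1}\ge M^{n+N+1}(R,f)>M^{n+1}(R',g),
\]
so $\rho_n>M^n(R',g)$. By Lemma~\ref{crit}, $A_{R'}(g)$ is a {\sw}. For the last statement, take $g=f$ and $C=1$, and note that $4e\log4<16$.
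\end{proof}

\section{Proof of Theorem~\ref{nec}}

The heart of the proof is the following converse of Theorem~\ref{local}.

\begin{theorem}\label{constr}
Let $f$ be a {\tef}, let $K>1$, and let $[a_k,b_k]$, $k\ge1$, be $K$-steep intervals with $b_k<a_{k+1}$. Then there is a {\tef} $g$ that satisfies~\eqref{below}, with $C$ depending only on $K$, such that
\[
g([0,b_k])\subset[0,M(a_k,f)],\quad\mbox{for } k\ge1.
\]
\end{theorem}

We first explain why this is enough.

\begin{proof}[Proof of Theorem~\ref{nec}]
Note that a closed subinterval of a $K$-steep interval is $K$-steep, and that the union of two $K$-steep intervals with a common point is $K^2$-steep.

Suppose first that $[a,M(a)]$ is $K^2$-steep for arbitrarily large values of $a$. Then we can choose $K^2$-steep intervals $[a_k,b_k]$ with $b_k=M(a_k)<a_{k+1}$ and $b_k\to\infty$. Theorem~\ref{constr} gives a function $g$ that maps each interval $[0,b_k]$ into itself, and so $A(g)\cap[0,\infty)=\emptyset$.

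Otherwise, there exists $a^*>R$ such that $[a,M(a)]$ is not $K^2$-steep for any $a\ge a^*$. Define
\[
b_1=M(a^*),\quad a_k=\sigma_K(b_k)\quad\mbox{and}\quad b_{k+1}=M(a_k)=M_K(b_k),\quad\mbox{for } k\ge1.
\]
Each $[a_k,b_k]$ is $K$-steep, and so $a_1>a^*$. If $a_k\ge a^*$ and $a_{k+1}\le b_k$, then either $b_{k+1}\le b_k$ or $b_k\in[a_{k+1},b_{k+1}]$. In both cases $[a_k,b_{k+1}]=[a_k,M(a_k)]$ is $K^2$-steep, which is impossible. By induction, $a^*<a_k\le b_k<a_{k+1}$ for all $k$. Hence $b_{k+2}>M(b_k)$, so $b_k\to\infty$.

Theorem~\ref{constr} now gives a function $g$ with $g([0,b_k])\subset[0,b_{k+1}]$ for all $k$. Suppose that $x\in A(g)\cap[0,\infty)$. Choose $k$ with $x\le b_k$ and let $R'$ be admissible for $g$. For some $j\ge0$ we have
\[
M^n(R',g)\le g^{n+j}(x)\le b_{k+n+j},\quad\mbox{for } n\in\N.
\]
By Lemma~\ref{comp}, with $f$ and $g$ interchanged, there exists $\ell$ such that
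\[
M^n(R,f)<M^{n+\ell}(R',g)\le b_{k+n+\ell+j}=M_K^n(b_{k+\ell+j}),\quad\mbox{for } n\in\N.
\]
Thus $(W_K)$ holds, contrary to hypothesis.
\end{proof}

To prove Theorem~\ref{constr}, we use polynomials that fold a long interval onto a short one. For an entire function $F$, write $\wh F(z)=-F(-z)$. This operation respects composition, and $M(r,F)=\wh F(r)$ whenever the Taylor coefficients of $\wh F$ are non-negative.

Let $\alpha>0$, let $d\ge1$ be an odd integer and let $\beta=d^2\alpha$. Put
\[
T(z)=z\prod_{j=1}^{(d-1)/2}\left(1-\frac z{z_j}\right)^2,\quad\mbox{where } z_j=\beta\sin^2\frac{j\pi}d.
\]
The classical identity
\begin{equation}\label{sine}
\frac{\sin d\theta}{d\sin\theta}=\prod_{j=1}^{(d-1)/2}\left(1-\frac{\sin^2\theta}{\sin^2(j\pi/d)}\right)
\end{equation}
shows that $T$ is a rescaled Chebyshev polynomial:
\begin{equation}\label{cheb}
T(\beta\sin^2\theta)=\alpha\sin^2d\theta,\quad\mbox{for }\theta\in\C.
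\end{equation}
Since $|\sin d\theta|\le d|\sin\theta|$ for real $\theta$, it follows that
\begin{equation}\label{fold}
0\le T(x)\le\min\{x,\alpha\},\quad\mbox{for } 0\le x\le\beta.
\end{equation}
The coefficients of $\wh T$ are non-negative. We have $z_j\ge4j^2\alpha$, and comparing the coefficients of $\theta^2$ in~\eqref{sine} gives $\sum_j1/z_j=(d^2-1)/(6\beta)\le1/(6\alpha)$. Therefore, for $r>0$,
\begin{equation}\label{T1}
\wh T(r)\le re^{r/(3\alpha)}
\end{equation}
and
\begin{equation}\label{T2}
\nu(r,T)=1+\sum_j\frac{2r}{r+z_j}\le\min\left\{d,\ 1+\frac r{3\alpha},\ 1+\frac\pi2\left(\frac r\alpha\right)^{1/2}\right\}.
\end{equation}
For the last bound, we compare the sum with $\int_0^\infty2r(r+4\alpha x^2)^{-1}\,dx$.

Next we compose infinitely many of these polynomials. (For the convergence of infinite compositions in general, see~\cite{Ko}.)

\begin{lemma}\label{P}
For $k\ge1$, let $T_k$ be the polynomial above with parameters $\alpha_k$, $d_k$ and $\beta_k=d_k^2\alpha_k$, and suppose that $\alpha_{k+1}\ge\max\{\beta_k,9\alpha_k\}$. Put $Q_0(z)=z$, $Q_k=T_1\circ\cdots\circ T_k$ and
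\[
w(r)=\prod_{\alpha_k\le r}\left(\frac{\min\{r,\beta_k\}}{\alpha_k}\right)^{1/2}.
\]
Then $Q_k$ converges locally uniformly to an entire function $P(z)=z+\cdots$ with the following properties:
\begin{itemize}
\item[(a)] for $k\ge0$, we have $M(r,P)=\wh P(r)\ge\wh Q_k(r)$ for $r>0$, and $\wh P(r)\le\wh Q_k(2r)$ for $0<r\le\alpha_{k+1}$;
\item[(b)] $\nu(r,P)\le7w(r)$, for $r>0$;
\item[(c)] $0\le P(x)\le\wh Q_{k-1}(\alpha_k)\le\wh P(\alpha_k)$, for $k\ge1$ and $0\le x\le\beta_k$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le k\le N$, let $S_{k,N}=T_{k+1}\circ\cdots\circ T_N$, where $S_{N,N}$ is the identity. We claim that
\begin{equation}\label{tail}
\wh S_{k,N}(r)\le r\exp\left(\frac r{2\alpha_{k+1}}\right)\le2r,\quad\mbox{for } 0\le r\le\alpha_{k+1}.
\end{equation}
This is clear for $k=N$. Suppose that it holds with $k+1$ in place of $k$, and let $r\le\alpha_{k+1}$. Then $y=\wh S_{k+1,N}(r)$ satisfies $y\le r\exp(r/(18\alpha_{k+1}))\le e^{1/18}r$. So, by~\eqref{T1},
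\[
\wh S_{k,N}(r)=\wh T_{k+1}(y)\le r\exp\left(\left(\frac1{18}+\frac{e^{1/18}}3\right)\frac r{\alpha_{k+1}}\right)\le r\exp\left(\frac r{2\alpha_{k+1}}\right).
\]
This proves~\eqref{tail}.

We have $\wh Q_{N+1}=\wh Q_N\circ\wh T_{N+1}$, and $\wh T_{N+1}(z)-z$ has non-negative coefficients. So each Taylor coefficient of $\wh Q_N$ is non-negative and non-decreasing in $N$. By~\eqref{tail}, $\wh Q_N(r)\le\wh Q_k(2r)$ for $N\ge k$ and $r\le\alpha_{k+1}$. Since $\alpha_k\to\infty$, the convergence and part~(a) follow.

To prove~(b), let $k\ge0$ be the number of indices $i$ with $\alpha_i\le r$, and let $N>k$. By the chain rule,
\[
\nu(r,Q_N)=\prod_{i=1}^N\nu(y_i,T_i),\quad\mbox{where } y_i=\wh S_{i,N}(r),
\]
and $y_i\le2r$ for $i\ge k$, by~\eqref{tail}. We estimate the factors by~\eqref{T2}. For $i<k$ the $i$th factor is at most $d_i$. If $k\ge1$, then the $k$th factor is at most $(1+\pi/\sqrt2)\min\{d_k,(r/\alpha_k)^{1/2}\}$. The product of the remaining factors is at most
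\[
\exp\left(\sum_{i>k}\frac{2r}{3\alpha_i}\right)\le e^{3/4}.
\]
Hence $\nu(r,Q_N)\le(1+\pi/\sqrt2)e^{3/4}w(r)\le7w(r)$. Letting $N\to\infty$ gives~(b).

Finally, let $0\le x\le\beta_k$ and $N\ge k$. By~\eqref{fold}, we have $S_{k,N}(x)\in[0,x]$ and so $S_{k-1,N}(x)\in[0,\alpha_k]$. Each $T_i$ maps $[0,\infty)$ into itself, so $0\le Q_N(x)\le\wh Q_{k-1}(\alpha_k)$. This gives~(c).
\end{proof}

The function $g$ will be obtained from the Taylor series $f(z)=\sum c_nz^n$ by replacing $z^n$ with $P_n(z)^n$. Here $P_n$ folds the intervals $[a_k,b_k]$, but only where $\nu$ is large compared with $n$.

\begin{lemma}\label{Pn}
Under the hypotheses of Theorem~\ref{constr}, there is a constant $D\ge1$, depending only on $K$, with the following property. For every integer $n>\nu(1)$ there is an entire function $P_n(z)=z+\cdots$, non-negative on $[0,\infty)$, such that
\begin{equation}\label{Pn1}
|c_n|M(r,P_n)^n\le D^nM(r,f),\quad\mbox{for } r>0,
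\end{equation}
and
\begin{equation}\label{Pn2}
|c_n|P_n(x)^n\le D^nM(a_k,f),\quad\mbox{for } k\ge1,\ 0\le x\le b_k.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$ and put
\[
L=9K^2,\quad\tau=\min\{r:\nu(r)\ge21Kn\}\quad\mbox{and}\quad a_k'=\max\{a_k,\tau\}.
\]
Note that $\tau>1$. Call $k$ {\it long} if $b_k\ge La_k'$. For each long $k$, let $d_k\ge3$ be the largest odd integer not exceeding $K^{-1}(b_k/a_k')^{1/2}$, and put $\beta_k=b_k$ and $\alpha_k=b_k/d_k^2$. Then
\begin{equation}\label{alpha}
K^2a_k'\le\alpha_k\le La_k'.
\end{equation}
We apply Lemma~\ref{P} to these parameters, taken in increasing order, to obtain functions $P=P_n$ and $w$. If there are only finitely many long $k$, or none, then we first complete the sequence by terms with $d=1$ and with sufficiently large values $\alpha>\tau$. The corresponding polynomials are the identity and contribute nothing to $w$. By Lemma~\ref{P}(c), $P$ is non-negative on $[0,\infty)$.

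If $k$ is long and $\alpha_k\le r$, then~\eqref{alpha} and the steepness of $[a_k,b_k]$ give
\[
\left(\frac{\min\{r,b_k\}}{\alpha_k}\right)^{1/2}\le\frac1K\left(\frac{\min\{r,b_k\}}{a_k'}\right)^{1/2}\le\frac{\nu(\min\{r,b_k\})}{\nu(a_k')}.
\]
The intervals $[a_k',\min\{r,b_k\}]$ that occur here are disjoint and lie in $[\tau,r]$. As $\nu$ is non-decreasing, we deduce that $w(r)\le\nu(r)/\nu(\tau)$ for $r\ge\tau$.

Now $2\log w(r)$ is the logarithmic measure of $(0,r)\cap\bigcup[\alpha_k,\beta_k]$, so $w(Lr)\le3Kw(r)$. Hence, by Lemma~\ref{P}(b),
\[
n\nu(Lr,P)\le21Kn\,w(r)\le\nu(r),\quad\mbox{for } r\ge\tau.
\]
This means that $\wh P(Lr)^n/M(r,f)$ is non-increasing for $r\ge\tau$.

For $r\le\tau$, we have $\wh P(r)\le2r$ by Lemma~\ref{P}(a). Also, $\nu(t,P)\le7w(L\tau)\le21K$ for $t\le L\tau$. Thus $\wh P(Lr)\le Br$ for $r\le\tau$, where $B=2L^{21K}$. By Cauchy's inequality $|c_n|r^n\le M(r,f)$, we obtain
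\begin{equation}\label{key}
|c_n|\wh P(Lr)^n\le B^nM(r,f)
\end{equation}
for $r\le\tau$, and hence for all $r>0$.

Next let $0\le x\le b_k$ and put $t_k=\min\{a_k',b_k\}$. Then $P(x)\le\wh P(Lt_k)$. If $k$ is long, this follows from Lemma~\ref{P}(c) and~\eqref{alpha}; if not, it holds because $b_k\le Lt_k$. So, by~\eqref{key},
\[
|c_n|P(x)^n\le B^nM(t_k,f).
\]
Either $t_k=a_k$ or $a_k<t_k\le\tau$. In the second case, steepness gives
\[
\nu(s)\le K(s/t)^{1/2}\nu(t)\le21K^2n(s/t)^{1/2},\quad\mbox{for } a_k\le s<t<t_k.
\]
We let $t\to t_k$ and integrate with respect to $ds/s$ over $[a_k,t_k)$. Thus, in both cases,
\[
M(t_k,f)\le e^{42K^2n}M(a_k,f).
\]
Therefore~\eqref{Pn2} holds with $D=Be^{42K^2}$, and so does~\eqref{Pn1}, by~\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constr}]
Fix an integer $n_0>\max\{1,\nu(1)\}$ and let
\[
g(z)=\sum_{n\ge n_0}\eta_n|c_n|\left(\frac{P_n(z)}{4D}\right)^n,\quad\mbox{where }\eta_n\in\{0,2\}.
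\]
Since $\sum_{n\ge n_0}2\cdot4^{-n}<1$, Lemma~\ref{Pn} shows that, for any choice of the $\eta_n$, the series converges locally uniformly, $M(r,g)\le M(r,f)$ for $r>0$, and $g([0,b_k])\subset[0,M(a_k,f)]$ for $k\ge1$.

We choose the $\eta_n$ in turn so as to prevent cancellation. The coefficient of $z^n$ in $g$ is $s_n+\eta_n|c_n|(4D)^{-n}$, where $s_n$ depends only on those $\eta_j$ with $j<n$. Take $\eta_n=0$ if $|s_n|\ge|c_n|(4D)^{-n}$, and $\eta_n=2$ otherwise. Then, for $n\ge n_0$, this coefficient has modulus at least $|c_n|(4D)^{-n}$. So $g$ is transcendental and $|c_n|(r/(4D))^n\le M(r,g)$ for $n\ge n_0$. It follows that
\[
M\left(\frac r{8D},f\right)\le O(r^{n_0})+\sum_{n\ge n_0}2^{-n}M(r,g)\le M(r,g),\quad\mbox{for large } r,
\]
since $n_0\ge2$. Thus~\eqref{below} holds with $C=8D$.
\end{proof}

\section{Proof of Theorem~\ref{pm}}

We take $g=P^2$, where $P$ is given by Lemma~\ref{P} with the following parameters. Let $\alpha_1=9$. For $k\ge2$, once the polynomial $Q_{k-1}$ is defined, take $\alpha_k\ge16\beta_{k-1}$ so large that
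\begin{equation}\label{large}
|Q_{k-1}(\zeta)|\ge\tfrac12\wh Q_{k-1}(|\zeta|),\quad\mbox{for }|\zeta|\ge\alpha_k.
\end{equation}
For $k\ge1$, once $\alpha_k$ is chosen, put $v_k=\wh Q_{k-1}(\alpha_k)^2\ge\alpha_k^2$ and let $d_k$ be the least odd positive integer with $d_k^2\alpha_k\ge v_k$. Then $d_k\ge3$ and
\begin{equation}\label{v}
v_k\le\beta_k\le9v_k.
\end{equation}
The degree of $Q_k$ tends to $\infty$, so $g$ is transcendental, by Lemma~\ref{P}(a). By Lemma~\ref{P}(c) and~\eqref{v}, $g$ maps each interval $[0,\beta_k]$ into itself. Hence all orbits of $g$ in $[0,\infty)$ are bounded.

Since $m(r,-g)\le g(r)$, the iterates of the minimum modulus are also bounded, and so Lemma~\ref{crit} cannot be applied to $-g$. Instead we show that curves are stretched by $g$ unless their images meet a certain ray.

\begin{lemma}\label{stretch}
Let $y>\alpha_2$ and let $\gamma$ be a curve that contains $0$ and a point of modulus at least $y$. If $g(\gamma)\cap[y/300,\infty)=\emptyset$, then
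\[
\max_{z\in\gamma}|g(z)|\ge M(y/300,g).
\]
\end{lemma}

\begin{proof}
As $M(r,g)=\wh P(r)^2$, we need to find $z\in\gamma$ with $|P(z)|\ge\wh P(y/300)$.

For $j\ge1$, write $P=Q_j\circ S_j$, where $S_j=\lim_{N\to\infty}S_{j,N}$. This limit exists by Lemma~\ref{P}, applied to $T_{j+1},T_{j+2},\ldots$. By~\eqref{tail},
\begin{equation}\label{S}
|S_j(z)-z|\le\wh S_j(|z|)-|z|\le\tfrac12|z|,\quad\mbox{for }|z|\le\tfrac12\alpha_{j+1}.
\end{equation}
By~\eqref{cheb}, $T_j^{-1}([0,\alpha_j])=[0,\beta_j]$, so it follows by induction that the zeros of $Q_j$ lie in $[0,\beta_j]$. If $x$ is such a zero and $|\zeta|\ge4\beta_j$, then $|\zeta-x|\ge|\zeta|/2+x$. Hence $|Q_j(\zeta)|\ge\wh Q_j(|\zeta|/2)$ for $|\zeta|\ge4\beta_j$. With~\eqref{S} and Lemma~\ref{P}(a), this gives
\begin{equation}\label{good}
|P(z)|\ge\wh Q_j(|z|/4)\ge\wh P(|z|/8),\quad\mbox{for } 8\beta_j\le|z|\le\tfrac12\alpha_{j+1}.
\end{equation}

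Choose $k\ge2$ with $\alpha_k/2<y\le\alpha_{k+1}/2$. If $y\ge8\beta_k$, then we apply~\eqref{good}, with $j=k$, at a point of $\gamma$ of modulus $y$. If $y<12\alpha_k$, then we apply it, with $j=k-1$, at a point of $\gamma$ of modulus $\alpha_k/2>y/24$. So we may assume that
\[
12\alpha_k\le y<8\beta_k.
\]

If $\zeta\in[\alpha_k,\infty)$, then $Q_{k-1}(\zeta)$ is real and, by~\eqref{large} and~\eqref{v},
\[
Q_{k-1}(\zeta)^2\ge v_k/4\ge\beta_k/36>y/300.
\]
Our hypothesis therefore implies that $T_k(S_k(\gamma))$ does not meet $[\alpha_k,\infty)$. The open set
\[
U=\{\beta_k\sin^2(s+it):|s|<\pi/(2d_k),\ t\in{\mathbb R}\}
\]
contains $0$. Each boundary point of $U$ has the form $\beta_k\sin^2(s+it)$ with $|s|=\pi/(2d_k)$, and $T_k$ maps it to $\alpha_k\cosh^2d_kt\in[\alpha_k,\infty)$, by~\eqref{cheb}. Since $S_k(\gamma)$ is connected and contains $0$, we deduce that $S_k(\gamma)\subset U$.

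Take $z\in\gamma$ with $|z|=y$ and write $S_k(z)=\beta_k\sin^2(s+it)$, where $|s|<\pi/(2d_k)$. By~\eqref{S},
\[
y/2\le|S_k(z)|=\beta_k(\sin^2s+\sinh^2t)\le3\alpha_k+\beta_k\sinh^2t,
\]
so $\beta_k\sinh^2t\ge y/4$. By~\eqref{cheb} again,
\[
|T_k(S_k(z))|\ge\alpha_k\sinh^2d_kt=\wh T_k(\beta_k\sinh^2t)\ge\wh T_k(y/4)\ge\alpha_k.
\]
Finally,~\eqref{large} and Lemma~\ref{P}(a) give
\[
|P(z)|\ge\tfrac12\wh Q_k(y/4)\ge\wh Q_k(y/8)\ge\wh P(y/16).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pm}]
Let $h=-g$ and $M(r)=M(r,h)=\wh P(r)^2$. We use two facts from~\cite[Theorem~1.4 and Lemma~7.1(d)]{RSfast}. First, $A_R(h)$ is a {\sw} if its complement has a bounded component. Secondly, if it is a {\sw} for one admissible $R$, then it is a {\sw} for all of them.

Choose an admissible $R>\alpha_2$ such that $M(2r)\ge600M(r)$ for $r\ge R$, and put $R_n=M^n(R)$. The complement of $A_R(h)$ is open and contains the fixed point $0$. Suppose that the component containing $0$ is unbounded. Then it contains a compact curve $\gamma$ from $0$ to a point of modulus $600R_1$.

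Note that $|h^{n+1}(z)|\ge R_{n+1}$ implies $|h^n(z)|\ge R_n$. Also, $h(-r)=-M(r)$ for $r>0$. So any point $z$ with $h^n(z)\in(-\infty,-R_n]$, for some $n$, lies in $A_R(h)$. Hence
\[
g(h^n(\gamma))\cap[R_{n+1},\infty)=\emptyset,\quad\mbox{for } n\ge0.
\]
If $h^n(\gamma)$ contains a point of modulus at least $y=600R_{n+1}$, then Lemma~\ref{stretch} shows that $h^{n+1}(\gamma)$ contains a point of modulus at least $M(2R_{n+1})\ge600R_{n+2}$. By induction, the nested compact sets $\{z\in\gamma:|h^n(z)|\ge R_n\}$ are all non-empty. So $\gamma$ meets $A_R(h)$, which is a contradiction. Thus $A_R(h)$ is a {\sw}.
\end{proof}

\section{Proofs of Corollaries~\ref{series} and~\ref{half}}

Both proofs use a scale on which $M$ is close to a translation.

\begin{lemma}\label{scale}
Let $\xi$ be strictly increasing and unbounded on $[R,\infty)$, and let $(\delta_n)$ be a positive sequence with finite sum. Suppose that, for all large $n$,
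\[
\xi(r)+1-\delta_n\le\xi(M_K(r))\quad\mbox{and}\quad\xi(M(r))\le\xi(r)+1+\delta_n
\]
whenever $n\le\xi(r)<n+1$. Then $(W_K)$ holds.
\end{lemma}

\begin{proof}
Let $\Delta=\sum\delta_n$ and recall that $M_K\le M$. If $r$ is large, then $\xi$ increases by at least $1/2$ at each step along the orbit of $r$ under either $M_K$ or $M$. So, along each orbit, $\xi$ takes at most two values in any interval $[n,n+1)$. Hence
\[
\xi(M_K^j(r))\ge\xi(r)+j-2\Delta\quad\mbox{and}\quad\xi(M^j(r))\le\xi(r)+j+2\Delta,\quad\mbox{for } j\ge0.
\]
For an integer $\ell\ge4\Delta$, we obtain $M_K^j(M_K^\ell(r))\ge M^j(r)\ge M^j(R)$ for all $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{series}]
Fix $K>1$ and define
\[
\xi(M^n(r))=n+c\log\frac{\log r}{\log R},\quad\mbox{for } R\le r\le R_1,\ n\ge0,
\]
where $1/c=\log(\log R_1/\log R)$. Then $\xi$ is continuous and strictly increasing, $\xi(R_n)=n$ and $\xi(M(r))=\xi(r)+1$. If $R_j\le s\le t\le R_{j+1}$, then
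\[
\log\frac{\log M(t)}{\log M(s)}=\int_s^t\frac{\nu(x)}{\log M(x)}\,\frac{dx}x\ge\lambda_j\log\frac{\log t}{\log s}.
\]
Using this for $j=0,\ldots,n-1$, we find that
\begin{equation}\label{xi}
\xi(b)-\xi(a)\le\frac c{\lambda_0\cdots\lambda_{n-1}}\log\frac{\log b}{\log a},\quad\mbox{for } R_n\le a\le b\le R_{n+1}.
\end{equation}

If $[a,b]$ is $K$-steep and $a$ is large, then $(b/a)^{1/2}\le\log M(b)$. This is clear if $b<ea$, and otherwise
\[
\log M(b)\ge\nu(b/e)\ge\frac{\nu(a)}K\left(\frac b{ea}\right)^{1/2}\ge\left(\frac ba\right)^{1/2}.
\]
So, for large $n$, a $K$-steep interval $[a,b]\subset[R_n,R_{n+1}]$ satisfies $\log a\ge(1-2\eps_n)\log b$. Now $\limsup\eps_n$ is the order of $f$, which is less than $1/2$. It follows from~\eqref{xi} that, for such an interval,
\[
\xi(b)-\xi(a)\le\delta_n',\quad\mbox{where }\delta_n'=\frac{c'\eps_n}{\lambda_0\cdots\lambda_{n-1}}
\]
and $c'$ is independent of $n$, $a$ and $b$.

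Since $\delta_n'\to0$, the interval $[R_{n-1},R_n]$ is not $K$-steep when $n$ is large. For such $n$ and $R_n\le r<R_{n+1}$, we therefore have $\sigma_K(r)>R_{n-1}$ and
\[
\xi(M_K(r))=\xi(\sigma_K(r))+1\ge\xi(r)+1-\delta_{n-1}'-\delta_n'.
\]
The result follows from Lemma~\ref{scale} and Theorem~\ref{suff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{half}]
Write $\xi=\log^*$ and $\Phi(r)=r^{1/2}\exp(-\xi(r)^p)$. The function $\xi$ is continuously differentiable, with $\xi'(r)\le1/r$ for $r\ge1$ and $\xi'(r)\le1/(r\log r)$ for $r\ge e$. Hence $r\Phi'(r)/\Phi(r)\to1/2$, and so $\Phi(Cr)/\Phi(r)\to C^{1/2}$ for each $C>0$. In particular, a function with the same growth as a member of $\F_p$ also belongs to $\F_p$.

The class $\F_p$ is not empty. Indeed, let $(t_n)$ be positive and non-decreasing, with $\Phi(t_n)=n$ for large $n$. The maximum term $\mu(r)$ of $\sum_{n\ge0}z^n/(t_1\cdots t_n)$ satisfies
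\[
\log\mu(r)=\sum_{t_n\le r}\log(r/t_n)\sim2\Phi(r),
\]
and the maximum modulus of this series lies between $\mu(r)$ and $2\mu(2r)$.

Let $f\in\F_p$ and let $R$ be admissible. For large $r$, we have $\nu(r)\le\log M(er)$ and, if $L$ is a large enough constant,
\[
\nu(r)\log L\ge\log M(r)-\log M(r/L)\ge\tfrac12\log M(r).
\]
Thus $\nu/\Phi$ is eventually bounded above and below by positive constants. So there exist $c>0$ and $r_1\ge R$ such that
\begin{equation}\label{drop}
\left|\log\frac{\nu(s)s^{-1/2}}{\nu(t)t^{-1/2}}-\left(\xi(t)^p-\xi(s)^p\right)\right|\le c,\quad\mbox{for } r_1\le s\le t.
\end{equation}
Also, for large $r$, we have $r^{1/e}\le\log M(r)\le r$ and, with $y=\log\log r$,
\[
\xi(r)-\xi(r^{1/e})=\xi(y)-\xi(y-1)\le1/(y-1).
\]
Since $\xi(M(r))=1+\xi(\log M(r))$, it follows that, for large $n$,
\begin{equation}\label{step}
\xi(r)+1-2^{-n}\le\xi(M(r))\le\xi(r)+1,\quad\mbox{if } n\le\xi(r)<n+1.
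\end{equation}

Suppose that $p>2$ and fix $K>1$. Let $n$ be large, let $n\le\xi(r)<n+1$ and put $a=\sigma_K(r)$. By~\eqref{drop}, the interval $[r_1,r]$ is not $K$-steep, so $a>r_1$ and
\[
n^{p-1}(\xi(r)-\xi(a))\le\xi(r)^p-\xi(a)^p\le c+\log K.
\]
In view of~\eqref{step}, Lemma~\ref{scale} applies with $\delta_n=(c+\log K)n^{1-p}+2^{1-n}$. Hence $A_R(f)$ is a {\sw}, by Theorem~\ref{suff}.

Now suppose that $p\le2$ and take $K=e^{c+2}$. For large $r$, put $x=\xi(r)$ and define $a$ by $\xi(a)=x-1/x$. Since $x^p-(x-1/x)^p\le2$, the interval $[a,r]$ is $K$-steep, by~\eqref{drop}. So~\eqref{step} gives
\[
\xi(M_K(r))\le\xi(r)+1-1/\xi(r),\quad\mbox{for large } r.
\]
Suppose that $(W_K)$ holds for some $r$, and put $x_n=\xi(M_K^n(r))$. Then $x_n\to\infty$, so $x_{n+1}\le x_n+1-1/x_n$ for large $n$. This implies first that $x_n\le n+O(1)$ and then that $x_n-n\to-\infty$. On the other hand,~\eqref{step} and the counting argument in the proof of Lemma~\ref{scale} show that
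\[
x_n\ge\xi(M^n(R))\ge n-O(1).
\]
Thus $(W_K)$ fails, and Theorem~\ref{nec} provides the required function $g\in\F_p$.
\end{proof}

\end{document}
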